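\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\pind}{{\rm pind}}
\newcommand{\per}{{\rm per}}

\newenvironment{proof}{\par\noindent{\bf Proof.}\rm}{\mbox{}\hfill\rule{0.5em}{0.809em}\par\medskip}

\begin{document}
\title{Permanent index of graphs via leading monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is $(2,2)$-choosable if, whenever every vertex and every edge is
given a list of two real numbers, weights can be chosen from the lists so that
adjacent vertices have different sums. A sufficient condition is that a matrix
$A_G$ associated with $G$ has permanent index $1$. Wong and Zhu verified this
condition for subcubic graphs, $2$-trees, Halin graphs and grids, using a vertex
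deletion theorem and a separate inductive argument for each class. This paper
gives a short proof without induction. We order the vertices and take the
lexicographically largest choice of vertex columns whose permanent is non-zero,
either as an integer or modulo $3$. Maximality allows all repeated columns to be
replaced in one step. The proof covers every $2$-degenerate graph as well.
\end{abstract}

{\small \noindent{\bf Key words:} Permanent index, leading monomial, total weighting}

\section{Introduction}

Graphs in this paper are finite and simple. A {\em total weighting} of $G$ is a
function $f: V(G)\cup E(G)\to\mathbb{R}$. It is {\em proper} if the sums
$f(v)+\sum_{e\ni v}f(e)$ differ at the two ends of every edge. The graph is
{\em $(k,k')$-choosable} if a proper total weighting can be selected from
arbitrary lists of $k$ real numbers on the vertices and $k'$ real numbers on the
edges. List total weightings were introduced by Przyby{\l}o and Wo\'zniak
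\cite{PW} and by Wong and Zhu \cite{WZ11}. The latter conjectured that all graphs
are $(2,2)$-choosable, and that all graphs without isolated edges are
$(1,3)$-choosable. The second conjecture was recently proved; see Wu and Yang
\cite{WY} and Koutsoutis and Koutsoutis \cite{KK}. Towards the first, Wong and
Zhu \cite{WZ16} proved $(2,3)$-choosability, and Deng and Qiu \cite{DQ} settled
the case in which the two entries of every list have the same difference.

The algebraic approach uses a matrix $A_G$ with one row for each edge and one
column $A_G(z)$ for each $z\in V(G)\cup E(G)$. Fix an orientation of $G$. For a
vertex $v$, the entry $A_G[e,v]$ is $1$ if $v$ is the head of $e$, is $-1$ if $v$
is the tail of $e$, and is $0$ otherwise. For an edge $e$ with ends $u$ and $v$,
\begin{equation}\label{edge}
A_G(e)=A_G(u)+A_G(v).
\end{equation}
An {\em index function} is a map $\eta: V(G)\cup E(G)\to\{0,1,2,\ldots\}$. It is
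{\em non-singular} if a square matrix with non-zero permanent can be formed from
columns of $A_G$, with each $A_G(z)$ used at most $\eta(z)$ times. (The empty
matrix has permanent $1$.) The {\em permanent index} $\pind(A_G)$ is the least
positive integer $k$ for which the constant function $k$ is non-singular. By the
Combinatorial Nullstellensatz \cite{Alon}, $\pind(A_G)=1$ implies that $G$ is
$(2,2)$-choosable \cite{WZ11}.

\begin{conjecture}{\rm \cite{WZ11}}\label{conj}
Every graph $G$ satisfies $\pind(A_G)=1$.
\end{conjecture}

To our knowledge this conjecture is still open. The permanent criterion of
\cite{WY} asks that any $k$ rows meet at least $2k-1$ columns, which for $A_G$
forces $|E(G)|\le |V(G)|+1$. So it does not cover the following theorem, the
main result of Wong and Zhu \cite{WZ17}.

\begin{theorem}{\rm \cite{WZ17}}\label{main}
Subcubic graphs, $2$-trees, Halin graphs and grids satisfy Conjecture \ref{conj}.
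In particular, they are $(2,2)$-choosable.
\end{theorem}

The proof in \cite{WZ17} deletes vertices one at a time while updating an index
function. It uses three different strengthened induction hypotheses for subcubic
graphs, $2$-trees and grids, with five cases for $2$-trees. For Halin graphs it
uses an iterated deletion theorem, stated in terms of a pair of digraphs. The
closest other work is \cite{WZdeg}, where the same authors treat all
$2$-degenerate graphs by computing permanents modulo $3$. They attach leaves to
the graph, obtain a matrix in which one column is still repeated, and remove the
repetition by a recursive search for a ``comb-plus'' subgraph.

We deduce Theorem \ref{main}, and the result on $2$-degenerate graphs, from one
lemma on leading monomials (Lemma \ref{key}). For each class we specify an
ordering of the vertices and apply the lemma once. The deletion theorem of
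\cite{WZ17} is not needed, but its most general form takes only a few lines in
our notation, so we prove it too.

Several ingredients come from earlier work. Exchanging vertex and edge columns
by (\ref{edge}) is the basic device of \cite{WZ16,WZ17}. Formula (\ref{acyclic})
below and its use modulo a prime appear in \cite{WZdeg}, and (\ref{orient}) is
the orientation formula of Alon and Tarsi \cite{AT}. Permanents were expressed
through polynomials in the vertices by Cao \cite{Cao} and Zhu \cite{Zhu}. Our use
of (\ref{sum}) resembles the change of special vertex in \cite{CDY}. The
simplification comes from choosing an extremal monomial, which we never have to
determine when working modulo $3$.

\section{Reduction to a leading monomial}

Let $m=|E(G)|$. We regard the vertices of $G$ as commuting variables, and let an
edge with ends $u$ and $v$ stand for the linear form $u+v$. Define a linear
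function $\pi=\pi_G$ on homogeneous integer polynomials of degree $m$ by
$$\pi(u_1u_2\cdots u_m)=\per\bigl(A_G(u_1),A_G(u_2),\ldots,A_G(u_m)\bigr)
\qquad (u_1,\ldots,u_m\in V(G)).$$
By (\ref{edge}) and multilinearity of the permanent, the same formula holds when
some $u_i$ are edges. Expanding differences, we obtain the following test.
\begin{itemize}
\item[$(*)$] Let $F$ be a product of $m$ factors, each written as a vertex, an
edge, or an edge minus a vertex. If $\pi(F)\ne0$ and each $z\in V(G)\cup E(G)$ is
written at most $\eta(z)$ times, then $\eta$ is non-singular.
\end{itemize}

The vertex columns of $A_G$ add up to zero, so every monomial $N$ of degree $m-1$
satisfies
\begin{equation}\label{sum}
\sum_{u\in V(G)}\pi(uN)=0.
\end{equation}
A non-zero term in a permanent of vertex columns selects one end of each edge.
Directing each edge away from the selected end gives
\begin{equation}\label{orient}
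\pi\Bigl(\prod_u u^{a(u)}\Bigr)=\Bigl(\prod_u a(u)!\Bigr)\sum_D {\rm sign}(D),
\end{equation}
where $D$ runs over the orientations with out-degrees $a(u)$, and
${\rm sign}(D)=\pm1$ is the product of the selected entries.

Now order the vertices. Let $d^-(u)$ and $d^+(u)$ count the earlier and the later
neighbours of $u$. Compare monomials lexicographically: the larger one has the
higher exponent at the earliest vertex where they differ. Thus replacing a factor
by an earlier vertex makes a monomial larger. For $q\in\{0,3\}$, the
{\em $q$-leading monomial} is the largest monomial $M$ with
$\pi(M)\not\equiv0\pmod q$, if there is one. Congruence modulo $0$ means equality.

Directing all edges from earlier to later gives the out-degrees $d^+$. Any other
orientation has lexicographically smaller out-degrees, as one sees at the
earliest vertex incident with a reversed edge. So, by (\ref{orient}), the
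$0$-leading monomial is $\prod_u u^{d^+(u)}$, and
\begin{equation}\label{acyclic}
\pi\Bigl(\prod_u u^{d^+(u)}\Bigr)=\pm\prod_u d^+(u)!.
\end{equation}

\begin{lemma}\label{key}
Let $M=\prod_u u^{a(u)}$ be $q$-leading for an ordering with first vertex $v$.
Let $J$ be a set of neighbours of $v$, and let $\eta$ be an index function which
is positive on $E(G)\cup J$. Then $\eta$ is non-singular, provided that
$$a(u)\le\begin{cases}
\eta(v)+|J| & \text{for } u=v,\\
\eta(u)+d^-(u)-2 & \text{for } u\in J,\\
\eta(u)+d^-(u) & \text{for every other vertex } u.
\end{cases}$$
\end{lemma}
\begin{proof}
Give each vertex $u$ a stock consisting of $\eta(u)$ copies of $u$ and the
$d^-(u)$ edges joining $u$ to earlier vertices. For each $u\in J$, remove from
its stock one copy of $u$ and the edge $e$ joining $u$ to $v$, and put $e-u$ into
the stock of $v$. In all the stocks together, each $z$ is written at most
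$\eta(z)$ times.

By hypothesis we can pick $a(u)$ items from the stock of each $u$. Let $F$ be the
product of all picked items. As a linear form, an item in the stock of $u$ equals
$u$, or $u$ plus an earlier vertex. Hence $F$ is $M$ plus a sum of larger
monomials, and $\pi(F)\equiv\pi(M)\not\equiv0\pmod q$. Now apply $(*)$.
\end{proof}

Lemma \ref{key} is all that Section \ref{sec:app} needs. Before applying it, we
record the deletion theorem. Its proof is the argument of \cite{WZ17}, shortened
by the use of $\pi$.

\begin{theorem}{\rm \cite[Theorem 2]{WZ17}}\label{del}
Let $\eta$ be an index function of $G$, and let $v$ be a vertex of degree $k$,
joined to $v_1,\ldots,v_k$ by edges $e_1,\ldots,e_k$. Let
$I\subseteq\{1,\ldots,k\}$, and let $k_i$ $(i\in I)$ be integers with
$1\le k_i\le\min\{\eta(e_i),\eta(v_i)\}$ and $\eta(v)+\sum_{i\in I}k_i=k$. On
$G-v$, put $\eta'(v_i)=\eta(v_i)-k_i$ for $i\in I$, put
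$\eta'(v_i)=\eta(v_i)+\eta(e_i)$ for $i\notin I$, and put $\eta'=\eta$ elsewhere.
Then $\eta$ is non-singular for $G$ whenever $\eta'$ is non-singular for $G-v$.
\end{theorem}
\begin{proof}
Take a product $f$ of vertices and edges of $G-v$, using each $z$ at most
$\eta'(z)$ times, with $\pi_{G-v}(f)\ne0$. For $i\notin I$, replace the copies of
$v_i$ in excess of $\eta(v_i)$ by $e_i$. The resulting product $g$ satisfies
$g|_{v=0}=f$. The out-degree of $v$ is at most $k$, with equality exactly when
$v$ is a source, so (\ref{orient}) gives
$\pi_G(v^kg)=\pm k!\,\pi_{G-v}(f)\ne0$. Apply $(*)$ to
$v^kg=v^{\eta(v)}\,g\prod_{i\in I}(e_i-v_i)^{k_i}$.
\end{proof}

\section{Application of the leading monomial method}\label{sec:app}

The matrix $A_G$ is block diagonal, with one block for each component. So we
assume throughout that $G$ is connected and has an edge. Then $G$ has a non-cut
vertex, for instance a leaf of a spanning tree. Call an ordering {\em connected}
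if every vertex but the first has an earlier neighbour. A connected graph has
such an ordering starting at any prescribed vertex.

\begin{theorem}\label{degree}
An index function $\eta$ is non-singular if it is positive everywhere and
$\eta(u)\ge d_G(u)-2$ for all vertices $u$.
\end{theorem}
\begin{proof}
Put a non-cut vertex $v$ first, followed by a connected ordering of $G-v$ which
starts at a neighbour of $v$. Let $J$ consist of the other neighbours of $v$.
Then $d^+(v)=1+|J|$. If $u\in J$, then $d^-(u)\ge2$, so $d^+(u)\le\eta(u)$. Every
remaining vertex $u$ has $d^-(u)\ge1$, so $d^+(u)\le\eta(u)+1$. Thus Lemma
\ref{key} applies with $q=0$ and $a=d^+$.
\end{proof}

In a {\em subcubic} graph all degrees are at most $3$, so we may take
$\eta\equiv1$.

\begin{corollary}\label{c1}
Every subcubic graph $G$ has $\pind(A_G)=1$.
\end{corollary}

A graph is {\em $2$-degenerate} if it has an ordering with $d^+(u)\le2$ for all
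$u$.

\begin{theorem}\label{deg}
Every $2$-degenerate graph $G$ has $\pind(A_G)=1$.
\end{theorem}
\begin{proof}
Applying (\ref{acyclic}) to an ordering with $d^+\le2$ shows that $\pi$ is not
identically zero modulo $3$. Hence {\em every} ordering has a $3$-leading
monomial.

Choose a non-cut vertex $r$. Take a connected ordering of $G-r$ starting at a
neighbour $v$ of $r$, and put $r$ last. Let $M=\prod_u u^{a(u)}$ be $3$-leading.
By (\ref{orient}), $a(u)!$ divides $\pi(M)$, so $a(u)\le2$ for all $u$. Moreover
$a(r)=0$: if $M=rN$, then $uN$ is larger than $M$ for every $u\ne r$, and
(\ref{sum}) gives $\pi(M)\equiv0\pmod 3$. As $d^-(u)\ge1$ for all $u\ne v$, Lemma
\ref{key} applies with $J=\{r\}$ and $\eta\equiv1$.
\end{proof}

A {\em $2$-tree} is built from $K_2$ by repeatedly adding a vertex adjacent to
the two ends of an edge. Reversing the order of construction shows that it is
$2$-degenerate. A {\em grid} is a Cartesian product of two paths. Listing its
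vertices row by row shows that it too is $2$-degenerate.

\begin{corollary}\label{c2}
Every $2$-tree and every grid $G$ has $\pind(A_G)=1$.
\end{corollary}

\begin{theorem}\label{halin}
Let $G$ be the union of a tree $T$ and a cycle $(v_1,\ldots,v_n)$ whose vertices
are the leaves of $T$, in any order. Then $\pind(A_G)=1$.
\end{theorem}
\begin{proof}
Let $r$ be the neighbour of $v_1$ in $T$. List $v_1,\ldots,v_n$ first, and then
the other vertices by non-increasing distance from $r$ in $T$. Put $J=\{v_n,r\}$.
Then $d^+(v_1)=3=1+|J|$. The pair $(d^-,d^+)$ equals $(1,2)$ at
$v_2,\ldots,v_{n-1}$, and equals $(2,1)$ at $v_n$. Also $d^-(r)\ge1$ and
$d^+(r)=0$, and every remaining vertex has $d^+=1$. Thus Lemma \ref{key} applies
with $q=0$, $a=d^+$ and $\eta\equiv1$.
\end{proof}

A {\em Halin graph} is the special case in which $T$ is a plane tree with no
vertex of degree $2$ and the cycle follows the cyclic order of the leaves.

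\begin{corollary}\label{c3}
Every Halin graph $G$ has $\pind(A_G)=1$.
\end{corollary}

Corollaries \ref{c1}, \ref{c2} and \ref{c3} prove Theorem \ref{main}.

\medskip
\noindent{\bf Remark.} The auxiliary index functions in the inductions of
\cite[Lemmas 1 and 2, Theorem 4]{WZ17} are covered by the case $J=\emptyset$ of
Lemma \ref{key}. Let $\eta$ be positive on the edges.
\begin{enumerate}
\item If $\eta(u)\ge d_G(u)-2$ for all $u$ and $\eta(v)\ge d_G(v)$ for some $v$,
take $q=0$ and a connected ordering starting at $v$. This includes a path with
$\eta=0$ at one end and $\eta=1$ elsewhere.
\item If $G$ is $2$-degenerate, $\eta$ is positive except possibly at a non-cut
vertex $r$, and $\eta(v)\ge2$ for a neighbour $v$ of $r$, take the ordering and
the monomial from the proof of Theorem \ref{deg}.
\end{enumerate}

\end{document}
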